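\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\begin{center}
{\Large\bf Independence of generalised Conway knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalised Conway knots $C_{r,n}$ are topologically slice mutants of ribbon knots. We show that for each $r\ge2$ the knots $C_{r,1},C_{r,2},\ldots$ are linearly independent in the smooth concordance group, and remain so in the rational concordance group. This confirms the suggestion of Golla and Pinz\'on-Caicedo that the family generates a subgroup of infinite rank. The method is to find the Borromean rings in a surgery diagram for every cyclic branched cover of large degree. It also shows, from Donaldson's theorem and without computer calculation, that the Conway knot is not slice in any rational homology ball.
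\end{abstract}

\section{Introduction}

The Conway knot is a mutant of the ribbon knot of Kinoshita and Terasaka \cite{KT}. It has Alexander polynomial $1$, and so is topologically slice \cite{FQ}. The two knots are the first members of families $C_{r,n}$ and $KT_{r,n}$, with $r\ge2$ and $n\ne0$, which have the same properties; see \cite{OS,GP}.

Kirk and Livingston \cite{KL} showed that even a positive mutation can change the concordance class of a knot, but their obstructions are topological and vanish here. Piccirillo \cite{P} proved that the Conway knot $C_{2,1}$ is not smoothly slice, from the Rasmussen invariant of a knot with the same trace. A further proof from Khovanov homology appears in \cite{Kh}.

Two recent papers show that the Conway knot has infinite order in the smooth concordance group. Donatone, Kegel, Lewark and Tru\"ol \cite{DKLT} use the Rasmussen invariant of satellites. Golla and Pinz\'on-Caicedo \cite{GP} use the correction term of the $4$-fold branched cover, which also deals with each knot $C_{2,n}$. They conjecture that all the generalised Conway knots have infinite order, and they suggest that the family should generate a subgroup ${\bf Z}^\infty$. The arguments in \cite{P,DKLT,GP} each depend on a computer calculation for one knot, and they do not compare different members of the family.

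In this paper we prove that for every fixed $r\ge2$ the knots $C_{r,n}$, $n\ge1$, are linearly independent. No non-trivial combination of them is slice even in a rational homology ball (theorem \ref{main}). The same holds for many of their satellites (theorem \ref{satellites}). We do not decide whether there are relations between knots with different values of $r$.

Following \cite{GP}, we describe a cyclic branched cover by surgery on the lifts of an unknotting curve. The new step, theorem \ref{borromean}, is that three of these lifts form the Borromean rings as soon as the degree exceeds $3r$. Any three neighbouring lifts form a $6$-string plat made from two braids. For $KT_{r,n}$ the braids cancel, while mutation turns one of them over. The turn has no effect on a suitable set of four strings, where it is a mutation of a rational tangle, and what survives on six strings is a single commutator. Donaldson's theorem then obstructs sliceness, and an invariant of Nozaki, Sato and Taniguchi \cite{NST} gives independence.

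\section{The general setting}

All manifolds are smooth and oriented. A knot is \emph{rationally slice} if it bounds a smooth disc in a rational homology $4$-ball with boundary $S^3$. The \emph{rational concordance group} is the quotient of the smooth concordance group by the rationally slice knots.

\subsection{Generalised Conway knots}\label{knots}

Write $V(k)$ for the $2$-tangle made of two vertical strings with $k$ half-twists. Let $F=V(r+1)+V(-r)$ be the tangle given by placing two of these side by side.

Regard $S^3$ as ${\bf R}^3\cup\infty$, with diagrams drawn in the $xy$-plane. The sphere $\Pi=\{y=0\}\cup\infty$ divides $S^3$ into an upper and a lower ball. We call the circle $\{x=y=0\}\cup\infty$ the \emph{equator} of $\Pi$.

Put $F$ in the upper ball with its bottom ends at $(\pm1,0,0)$, and join its top ends by an arc whose midpoint $p$ is on the $y$-axis. This gives an arc $A$ in the upper ball. It is unknotted, since it closes to give the closed $2$-braid $\sigma^{-r}\sigma^{r+1}$.

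Let $\iota$ be the point reflection $v\mapsto -v$. Then $U=A\cup\iota(A)$ is an unknot, and $\iota(F)$ is the tangle $V(r)+V(-r-1)$. Let $\alpha$ be the part of the $y$-axis running from $p$ through $\infty$ to $\iota(p)$. Take a narrow $\iota$-invariant disc $D$ around $\alpha$ in the sphere $\{x=0\}\cup\infty$, and put $\gamma=\partial D$. The disc meets $U$ at $p$ and $\iota(p)$ with opposite signs, so $\lk(U,\gamma)=0$.

The knot $C_{r,n}$ is the image of $U$ after $-1/n$ surgery on $\gamma$. In other words, we bring the top and bottom arcs of $U$ together along $\alpha$ and give them $n$ full twists. Smoothing one of the new crossings gives the pretzel link $P(r+1,-r,-r-1,r)$, so this is the family in \cite{OS,GP}. Using the reflection in $\Pi$ in place of $\iota$ gives $KT_{r,n}$.

The map $\iota$ shows that $C_{r,-n}$ is the mirror image of $C_{r,n}$, so the sign convention for $n$ is immaterial. The parameters $r$ and $-r-1$ give the same knot, and $r=0,1$ give the unknot. We therefore take $r\ge2$ and $n\ge1$.

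\subsection{Cyclic branched covers}

Write $\Sigma_m(K)$ for the $m$-fold cyclic cover of $S^3$ branched over $K$. Since $U$ is unknotted we have $\Sigma_m(U)=S^3$. The curve $\gamma$ lifts to a link $L_m$ in this sphere, whose components $\gamma_j$, $j\in{\bf Z}/m$, are permuted cyclically by the deck transformations.

\begin{lemma}\label{surgery}
All linking numbers in $L_m$ are zero, and the zero framing of $\gamma$ lifts to the zero framing of each $\gamma_j$. Hence $\Sigma_m(C_{r,n})$ is given by $-1/n$ surgery on every component of $L_m$.
\end{lemma}

\begin{proof}
The map $\iota$ reverses the orientation of $S^3$ and preserves that of $U$, so it reverses the meridian of $U$. It therefore has an orientation-reversing lift $\tilde\iota$ which conjugates each deck transformation to its inverse. Orient the curves $\gamma_j$ by lifting an orientation of $\gamma$. Then $\tilde\iota(\gamma_j)=\pm\gamma_{c-j}$ for some $c$, with a sign independent of $j$. Applying $\tilde\iota$, and then translating by $i+j-c$, gives
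\[
\lk(\gamma_i,\gamma_j)=-\lk(\gamma_{c-i},\gamma_{c-j})=-\lk(\gamma_j,\gamma_i).
\]
So this number is zero. The zero framing of $\gamma$ is preserved by $\iota$, and the same argument applies to $\gamma_j$ and its lifted parallel. Finally, a neighbourhood of $\gamma$ lifts homeomorphically, and the surgery lifts with it.
\end{proof}

We need the following standard fact, which comes from the argument of Casson and Gordon \cite[Lemma 2]{CG}.

\begin{lemma}\label{rational}
If $K$ is rationally slice then $\Sigma_m(K)$ bounds a rational homology ball for all but finitely many primes $m$.
\end{lemma}

\begin{proof}
Let $K$ bound a disc in the rational homology ball $X$, and let $m$ be a prime which does not divide the order of any $H_i(X;{\bf Z})$, $i>0$. The exterior of the disc has the ${\bf Z}/m$ homology of a circle, generated by the meridian. The cyclic cover of the knot exterior thus extends, and by \cite{CG} the resulting branched cover of $X$ is a ${\bf Z}/m$ homology ball.
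\end{proof}

\subsection{Surgery on links which contain the Borromean rings}

We write $\Sigma(2,3,5)$ for the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$ plumbing. It is given by $-1$ surgery on all three components of the Borromean rings \cite{KS}.

Nozaki, Sato and Taniguchi \cite[Theorem 1.1 and Corollary 1.4]{NST} define an invariant $r_0(Y)\in(0,\infty]$ of integer homology spheres with the following properties.
\begin{enumerate}
\item[(N1)] If $W$ is a negative definite cobordism with $\partial W=Y\sqcup-Y'$ then $r_0(Y')\le r_0(Y)$. The inequality is strict if $W$ is simply connected and $r_0(Y)<\infty$.
\item[(N2)] $r_0(Y\#Y')\ge\min\{r_0(Y),r_0(Y')\}$.
\item[(N3)] $r_0(S^3)=\infty$ and $r_0(-\Sigma(2,3,5))=1/120$.
\end{enumerate}
The case $b_2(W)=0$ is allowed in (N1), so $r_0$ is unchanged by rational homology cobordism.

The first part of the next theorem is in the spirit of Cochran and Gompf \cite{CoG}. The second adapts to links the argument given in \cite{NST} for surgeries on a knot.

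\begin{theorem}\label{gauge}
Let $L\subset S^3$ be a link with all linking numbers zero, which has the Borromean rings as a sublink. For $n\ge1$ let $Y_n$ be given by $-1/n$ surgery on every component of $L$.
\begin{enumerate}
\item[(a)] Each $Y_n$ bounds a $4$-manifold with intersection form $-E_8\oplus\langle-1\rangle^{\oplus l}$, for some $l\ge0$.
\item[(b)] No non-trivial integer combination of the $Y_n$, under connected sum, bounds a rational homology ball.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $Y_n$ is an integer homology sphere, given by $-1$ surgery on $n$ zero-framed parallel copies of every component of $L$. The linking matrix of this surgery is minus the identity. Attaching the corresponding $2$-handles in stages gives cobordisms, each with form $\langle-1\rangle^{\oplus l}$ for some $l$,
\[
\text{from } S^3 \text{ to } Y_n,\qquad
\text{from } \Sigma(2,3,5) \text{ to } Y_n,\qquad
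W_n \text{ from } Y_n \text{ to } Y_{n+1}.
\]
Gluing the $E_8$ plumbing to the second of these proves (a).

Let $\mu_j,\lambda_j$ be the meridians and longitudes of $L$. The group $\pi_1(W_n)$ is the quotient of the link group by the elements $\mu_j\lambda_j^{-n}$ and $\lambda_j$. All meridians die, so $W_n$ is simply connected.

Put $\rho_n=r_0(-Y_n)$. Applying (N1) and (N3) to the three kinds of cobordism gives
\[
r_0(Y_n)=\infty,\qquad 1/120\ge\rho_1>\rho_2>\cdots.
\]
Suppose that $a_1Y_1\#\cdots\#a_NY_N$ bounds a rational homology ball, with $a_N\ne0$. After reversing orientation we may assume that $a_N<0$. Then $-Y_N$ is rationally homology cobordant to a connected sum of copies of $Y_N$ and of $\pm Y_n$ with $n<N$. Every summand has $r_0>\rho_N$, as does $S^3$ if the sum is empty. By (N2) we get $\rho_N>\rho_N$, a contradiction.
\end{proof}

\section{The lifts of the unknotting curve}

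We assume in this section that $m>3r$. Our aim is to recognise one $3$-component sublink of $L_m$. The Borromean rings are amphichiral, so we need not keep track of the orientation of $S^3$.

\subsection{A model for the upper half}

Complete the arc $A$ to an unknot $U_0$ by a trivial arc in the lower ball, with midpoint $q$. Continue the upper half of $\alpha$ along the $y$-axis to $q$, to give an arc $\alpha_0$ from $p$ to $q$. The lower ball is now just a neighbourhood of $q$, and the equator is a meridian of $U_0$ there. Near $p$ and $q$ the band around $\alpha_0$ lies in meridian discs of $U_0$.

Draw $U_0$ as the closure of $\sigma^{-r}\sigma^{r+1}$ in a solid torus, with longitudinal angle $\theta$ and meridional angle $\phi$. We can put $p$ at $\theta=0$ and $q$ at $\theta=\pi$, with the $r$ negative half-twists between them. Apart from short radial ends, $\alpha_0$ runs along the boundary of the solid torus at $\phi=0$.

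Now spread the twisting evenly, so that $U_0$ becomes the curve $\theta=2\phi$. This turns the disc at $\theta=\pi$ through an angle $(r+\frac12)\pi$. The arc $\alpha_0$ becomes the segment from $(\theta,\phi)=(0,0)$ to $(\pi,(r+\frac12)\pi)$, pushed off the torus which contains $U_0$ into the outer solid torus.

For coordinates, regard $S^3$ as the quotient of ${\bf C}^2-\{0\}$ by $(z,w)\sim(\lambda^2z,\lambda w)$, $\lambda>0$, with $\theta=\arg z$ and $\phi=\arg w$. Then $U_0$ is the curve $z=w^2$, and the outer solid torus is $|z|\le|w|^2$. Normalising so that
\[
w^2-z=e^{2\pi ih}
\]
identifies the complement of $U_0$ with ${\bf C}\times{\bf R}/{\bf Z}$, with coordinates $(w,h)$. The points with $|w|$ large and $\arg w$ fixed form a punctured meridian disc of $U_0$.

Slide $\alpha_0$ across the meridian discs of the outer solid torus until $z$ is real along it. We can then arrange that it has three parts.
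\begin{itemize}
\item It comes in from infinity along the positive real $w$-axis, at $h=0$.
\item It follows $w=e^{\pi ih}(1+2s(h)e^{-2\pi ih})^{1/2}$ for $0\le h\le r+\frac12$. Here $z=2s(h)$, and $s$ is a small strictly decreasing function.
\item It goes out to infinity in the direction $(-1)^ri$, at $h=r+\frac12$.
\end{itemize}
As $s$ is small, the middle part is isotopic to its first order approximation $w=e^{\pi ih}+s(h)e^{-\pi ih}$.

In the $m$-fold cover $h$ lies in ${\bf R}/m$, and we think of it as time. The lift $\alpha_j$ of $\alpha_0$ is the path of a moving point, which we call $j$. It arrives at time $j$, and at \emph{age} $u=h-j$ its position is
\begin{equation}\label{ellipse}
w=(1+s(u))\cos\pi u+i\,(1-s(u))\sin\pi u .
\end{equation}

During its last half unit of time a point is the oldest one present. By (\ref{ellipse}) it is then further in the direction $(-1)^ri$ than any other. We may therefore let it leave in this direction at age $r$. We also slide $q$ along $U_0$, without crossing $p$, so that the points finally depart along the negative real axis. The motion now obeys three rules, the first two of which are read off from (\ref{ellipse}).
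\begin{enumerate}
\item[(R1)] At integer times the points are on the real axis. Those of even age are positive and those of odd age are negative. On each side, younger points are further from $0$. A new point arrives at the right-hand end.
\item[(R2)] In each \emph{step}, from one integer time to the next, the order of the points is reversed. Those which start with even age pass through the upper half-plane, and the others through the lower. In each half-plane, older points pass further from the real axis.
\item[(R3)] At age $r$ a point leaves to the far left. It passes above any points in its way if $r$ is even, and below them if $r$ is odd.
\end{enumerate}

\subsection{Sublinks as plats}

Let $I$ be a set of integers whose extreme elements differ by at most $2r$. The arcs $\alpha_j$, $j\in I$, occupy a time interval of length at most $3r+\frac12<m$. They can thus be drawn in ${\bf C}\times[h_0,h_1]$, with no wrapping round.

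Slide their initial parts within the lifted meridian disc at $p$, so that each point waits on the positive real axis from time $h_0$ until it arrives. In the same way let each point stay on the negative real axis from its departure until time $h_1$. At both ends the points are in increasing order from left to right. The result is a pure braid $b(I)$, and clearly
\[
b(I+c)=b(I)\qquad\text{for } c\in{\bf Z}.
\]
We read braids from left to right as time increases. In the generator $\sigma_i$ the left-hand point passes below the right-hand one.

Number the lifts of $\gamma$ so that $\gamma_j$ runs along one edge of the band around $\alpha_j$ and returns along an edge of the band around $\alpha_{j+1}$. Its upper half then consists of the strings $j$ and $j+1$, joined at time $h_0$ by a standard cap. Two consecutive lifts use both edges of one band. In that case we list the index twice in $I$, and use these two edges as strings of $b(I)$.

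The \emph{plat closure} of a $6$-braid joins the strings in the pairs $(1,2)$, $(3,4)$, $(5,6)$ at both ends. Write $\beta\mapsto\beta^*$ for the automorphism $\sigma_i\mapsto\sigma_{6-i}$ of the $6$-string braid group.

\begin{lemma}\label{plat}
Let $j_1<j_2<j_3$, with $j_3+1-j_1\le2r$, and put
\[
I=(j_1,\ j_1+1,\ j_2,\ j_2+1,\ j_3,\ j_3+1).
\]
Then $\gamma_{j_1}\cup\gamma_{j_2}\cup\gamma_{j_3}$ is the plat closure of $b(I)\,\big(b(-I)^*\big)^{-1}$.
\end{lemma}

\begin{proof}
The sphere $\Pi$ lifts to a sphere $\tilde\Pi$, which divides $\Sigma_m(U)$ into two balls. The upper half of our link is $b(I)$ with three caps at its start. Its six ends lie on $\tilde\Pi$, in order along an arc of the lifted equator.

The map $\tilde\iota$ exchanges the two balls and takes the band $j$ to the band $c-j$, for some constant $c$. The lower half of the link is therefore the image of the upper half for the list $c-I$, whose braid is $b(-I)$.

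On $\Pi$ the map $\iota$ is a half-turn which reverses the equator. So $\tilde\iota$ preserves the orientation of $\tilde\Pi$ and reverses the arc through the six ends. Up to isotopy it is then a half-turn of the plat about its central axis, followed by reflection in $\tilde\Pi$. The half-turn replaces $b(-I)$ by $b(-I)^*$, and the reflection inverts it.
\end{proof}

\begin{remark}
For $KT_{r,n}$ there is no half-turn. The braid is $b(I)b(I)^{-1}$ and the sublink is trivial.
\end{remark}

\subsection{The Borromean rings}

Put
\[
d=r-1,\qquad k=\lfloor r/2\rfloor,\qquad \epsilon=(-1)^r,\qquad J=(d,\ d+1,\ 2d,\ 2d+1).
\]
When $r=2$ the list $J$ is $(1,2,2,3)$. We need three small braids.

\begin{lemma}\label{braids}
We have $b(0,1)=\sigma^{2k}$ and $b(0,d)=\sigma^{2\epsilon}$. If the strings of $g=b(J)$ are numbered from $3$ to $6$ then
\[
g=\sigma_3^{2k}\,t^{\epsilon}\,g',\qquad\text{where } t=\sigma_3^{-1}\sigma_4^2\sigma_3
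\]
and $g'$ is a word in $\sigma_4^{\pm1}$ and $\sigma_5^{\pm1}$.
\end{lemma}

\begin{proof}
The points $0$ and $1$ are present together for $r-1$ steps. Their ages have opposite parity, so by (R1) and (R2) each step contributes $\sigma$. If $r$ is odd the point $0$ is then on the left, and it leaves without a crossing. If $r$ is even it is on the right, and it contributes one more $\sigma$ by (R3). This gives $\sigma^{2k}$.

The points $0$ and $d$ are present together for one step, with $0$ starting on the left. If $r$ is even it has odd age, so it passes below $d$ and then leaves above it, giving $\sigma^2$. If $r$ is odd it is the older of two points of even age. It passes above $d$ and leaves below it, giving $\sigma^{-2}$.

Write $P,Q,R$ for the points $d,d+1,2d$ of $J$. The point $P$ leaves at time $2d+1$, just as the fourth point arrives. From then on $P$ stays in position $3$, so the rest of $g$ is a word in $\sigma_4^{\pm1},\sigma_5^{\pm1}$.

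Before $R$ arrives the points $P$ and $Q$ make $r-2$ steps together, which give $\sigma_3^{r-2}$. At time $2d$ the ages of $P,Q,R$ are $r-1,r-2,0$. The table shows the next step and the departure of $P$.
\[
\begin{array}{|l|c|c|}
\hline
 & r\text{ even} & r\text{ odd}\\
\hline
\text{order at time $2d$, from the left} & P,Q,R & Q,P,R\\
\text{heights during the step, from the top} & Q,R,P & P,R,Q\\
\text{braid for the step} & \sigma_3\sigma_4\sigma_3^{-1} & \sigma_3\sigma_4\sigma_3^{-1}\\
\text{order at time $2d+1$} & R,Q,P & R,P,Q\\
\text{braid for the departure of $P$} & \sigma_4\sigma_3 & \sigma_3^{-1}\\
\hline
\end{array}
\]
The braid relation gives
\[
\sigma_3\sigma_4\sigma_3^{-1}\sigma_4\sigma_3=\sigma_3\sigma_4^2\sigma_3\,\sigma_4^{-1},
\qquad
\sigma_3\sigma_4\sigma_3^{-2}=\sigma_4^{-2}\sigma_3\,\sigma_4 .
\]
Absorb the last factor $\sigma_4^{\mp1}$ into $g'$. We are left with $\sigma_3^{r}t$ when $r$ is even and $\sigma_3^{r-1}t^{-1}$ when $r$ is odd, as required.

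When $r=2$ the points $Q$ and $R$ are the two edges of one band. The point $P$ passes below both and leaves above both, giving $\sigma_3\sigma_4^2\sigma_3=\sigma_3^2t$. Any twisting of the band about its core can be slid along it into $g'$.
\end{proof}

\begin{theorem}\label{borromean}
For $r\ge2$ and $m>3r$ the sublink $\gamma_{-1}\cup\gamma_{r-1}\cup\gamma_{2r-2}$ of $L_m$ is the Borromean rings.
\end{theorem}

\begin{proof}
We apply lemma \ref{plat} with $I=(-1,0,d,d+1,2d,2d+1)$.

A point $j$ leaves at time $j+d+1$. Thus $-1$ leaves as $d$ arrives, and $0$ leaves as $d+1$ arrives. At each of these moments a single point lies between those which have left and those which are waiting. So $b(I)$ is the product of $b(-1,0)$, $b(0,d)$ and $b(J)$, on the strings $1$--$2$, $2$--$3$ and $3$--$6$. By lemma \ref{braids},
\[
b(I)=\sigma_1^{2k}\sigma_2^{2\epsilon}g .
\]
In the same way $b(-I)$ is the product of $b(-J)$, $b(-d,0)$ and $b(0,1)$, on the strings $1$--$4$, $4$--$5$ and $5$--$6$. The list $-J$, in increasing order, is a translate of $J$, so $b(-J)=b(J)$. Hence
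\[
b(-I)^*=g^\dagger\sigma_2^{2\epsilon}\sigma_1^{2k},
\]
where $g^\dagger$ is the word $g$ with $\sigma_3$ and $\sigma_5$ interchanged. Our link is then the plat closure of
\[
\sigma_1^{2k}\sigma_2^{2\epsilon}\,g\,\sigma_1^{-2k}\sigma_2^{-2\epsilon}\,(g^\dagger)^{-1}.
\]

The last factor, together with the final caps on the strings $3$--$6$, is a rational $2$-tangle in a ball disjoint from the rest of the link. It is the image under a half-turn of the tangle made from $g^{-1}$ and the same caps. A rational tangle is isotopic, with its ends fixed, to each of its mutants \cite{C,KLa}. So we may replace $g^\dagger$ by $g$.

Now substitute $g=\sigma_3^{2k}t^\epsilon g'$. The word $g'$ commutes with $\sigma_1$ and $\sigma_2$, and so cancels. The initial $\sigma_1^{2k}$ and the final $\sigma_3^{-2k}$ are absorbed by the caps. Since $t$ commutes with $\sigma_1$, the link is the plat closure of
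\[
\sigma_2^{2\epsilon}\,\big(\sigma_3^{2k}\sigma_1^{-2k}\big)\,t^\epsilon\,\sigma_2^{-2\epsilon}\,t^{-\epsilon}.
\]

The first two initial caps and the clasp $\sigma_2^{2\epsilon}$ lie in an arch-shaped tube, with one end around the strings $1,2$ and the other around the strings $3,4$. Rotating the middle of the tube through $k$ full turns cancels the twists $\sigma_3^{2k}$ and $\sigma_1^{-2k}$ at its two ends. We are left with the plat closure of the commutator
\[
\sigma_2^{2\epsilon}\,t^\epsilon\,\sigma_2^{-2\epsilon}\,t^{-\epsilon}.
\]

Here $\sigma_2^2$ is a full twist of the strings $2$ and $3$. The braid $t$ is a full twist of the strings $3$ and $5$, along an arc which passes to one side of the string $4$. Both are supported in a disc which contains the points $2,3,5$ and misses $1,4,6$. The strings $1,4,6$ and the caps simply close up the $3$-braid on this disc. Our link is thus the closure of the $3$-braid $\sigma_1^{2\epsilon}\sigma_2^{2\epsilon}\sigma_1^{-2\epsilon}\sigma_2^{-2\epsilon}$, which is the Borromean rings.
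\end{proof}

\begin{remark}
Gorsky, Lidman, Liu and Moore \cite{GLLM} relate triple linking numbers to correction terms of surgeries. Having the Borromean rings themselves as a sublink allows us to use Donaldson's theorem and $r_0$ directly.
\end{remark}

\section{Concordance of generalised Conway knots}

\subsection{Rational sliceness}

The first consequence needs only Donaldson's theorem \cite{D}: a definite intersection form of a closed smooth oriented $4$-manifold is diagonalisable over ${\bf Z}$, whatever the fundamental group.

\begin{theorem}\label{notslice}
No non-empty connected sum of knots $C_{r,n}$, with $r\ge2$ and $n\ge1$, is rationally slice. In particular the Conway knot has infinite order in the rational concordance group.
\end{theorem}

\begin{proof}
Suppose that such a sum $K$ is rationally slice. By lemma \ref{rational} there is a prime $m$, greater than $3r$ for every $r$ which occurs, such that $\Sigma_m(K)$ bounds a rational homology ball.

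The manifold $\Sigma_m(K)$ is the connected sum of the covers of the summands. By lemma \ref{surgery} and theorems \ref{gauge}(a) and \ref{borromean}, it also bounds a negative definite manifold whose form has $-E_8$ as an orthogonal summand. Gluing the two together gives a closed manifold with this form. The form is not diagonalisable, which contradicts Donaldson's theorem.
\end{proof}

\begin{remark}
To see just that the Conway knot is not slice in $B^4$, take $m=7$. The $7$-fold branched cover bounds a smooth $4$-manifold with form $-E_8\oplus\langle-1\rangle^{\oplus4}$.
\end{remark}

\subsection{Linear independence}

\begin{theorem}\label{main}
For each $r\ge2$ the knots $C_{r,n}$, $n\ge1$, are linearly independent in the rational concordance group. They therefore freely generate a subgroup ${\bf Z}^\infty$ of the smooth concordance group.
\end{theorem}

\begin{proof}
Suppose that $a_1C_{r,1}\#\cdots\#a_NC_{r,N}$ is rationally slice, and put $Y_n=\Sigma_m(C_{r,n})$. By lemma \ref{rational} we can choose a prime $m>3r$ for which $a_1Y_1\#\cdots\#a_NY_N$ bounds a rational homology ball.

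By lemma \ref{surgery} the manifold $Y_n$ is $-1/n$ surgery on the link $L_m$. This link does not depend on $n$, and its linking numbers are zero. It contains the Borromean rings by theorem \ref{borromean}. Theorem \ref{gauge}(b) now shows that every $a_n$ is zero.
\end{proof}

\subsection{Satellites}

Write $P(K)$ for the untwisted satellite of $K$ with pattern $P$. If $P(U)$ is unknotted then $P(KT_{r,n})$ is slice for all $r$ and $n$. The corresponding satellites of the mutants behave quite differently.

\begin{theorem}\label{satellites}
Let $P$ be a pattern with non-zero winding number, such that $P(U)$ is unknotted. For each $r\ge2$ the knots $P(C_{r,n})$, $n\ge1$, are linearly independent in the rational concordance group.
\end{theorem}

\begin{proof}
Since $\lk(U,\gamma)=0$, the knot $P(C_{r,n})$ is the image of $P(U)$ after $-1/n$ surgery on $\gamma$. The curve $\gamma$ lies in the exterior $E$ of $U$, which is a solid torus.

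Let $m$ be a prime which does not divide the winding number. The preimage of $E$ in $\Sigma_m(P(U))=S^3$ is then the connected $m$-fold cover $E_m$. This is a solid torus containing the curves $\gamma_j$. They are null-homologous in $E_m$, so their linking numbers and zero framings do not depend on how $E_m$ is embedded in $S^3$. By lemma \ref{surgery}, $\Sigma_m(P(C_{r,n}))$ is $-1/n$ surgery on a link with zero linking numbers.

The three curves in theorem \ref{borromean} are the images of three fixed closed curves in the infinite cyclic cover of $E$. For all large $m$ they therefore lie in a ball in $E_m$, and form the Borromean rings in any embedding of $E_m$. The result follows from lemma \ref{rational} and theorem \ref{gauge}(b), as before.
\end{proof}

\subsection{Other questions}

Theorem \ref{notslice} rules out relations among all the knots $C_{r,n}$, $n\ge1$, in which the coefficients have one sign. It seems likely that the whole two-parameter family is independent. Our argument does not show this, since we have no definite cobordisms which compare the branched covers for different values of $r$. In particular it leaves open whether the knots $C_{r,1}$ alone generate a subgroup of infinite rank.

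\end{document}
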